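\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\negl}{negl}

\begin{document}
\title{Chromosome painting: fine structure of the blocks\\ and number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Give a different color to each of the $N$ founders of a Moran population with recombination, and consider the chromosome of scaled length $R$ that eventually fixes. Letting first $N\to\infty$ and then $R\to\infty$, Lambert, Mir\'o Pina and Schertzer described the positions and masses of the clusters that form its leftmost block. They conjectured that the clusters have a Poissonian fine structure, and that the two limits can be taken together when $R/N\to0$. We prove both conjectures, for all admissible values of $N$: the gaps of the leftmost block converge to a Brownian coalescent point process. The same limit describes the empirical distribution of all the blocks, and the number of colors is equivalent to $R/\log R$, which answers a question going back to Wiuf and Hein. In an infinite population, we obtain the mean number of colors up to $O(R^\varepsilon)$ in terms of one constant, and a central limit theorem with variance $R/(3\log R)$.

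\section{Introduction}
\subsection{Motivation: the mosaic fixed in a Moran model}
Consider $N$ haploid individuals, each carrying a chromosome $[0,R]$. Each individual is replaced at rate $N/2$ by the offspring of two distinct parents chosen uniformly at random. With probability $2R/N$ there is a crossover at a uniform position, and the offspring copies the first parent to its left and the second parent to its right. Otherwise it copies the first parent. Up to the units of time and length, this is the model of Lambert, Mir\'o Pina and Schertzer \cite{LMS}. It is defined exactly when $R\le N/2$. (Allowing equal parents amounts to replacing $R$ by $R(1-1/N)$.)

If the founders have distinct colors, a single mosaic eventually takes over the population. Its colors define a random partition $\Pi$ of $[0,R]$. A block of $\Pi$ is the set of loci inherited from one founder, and it is a finite union of intervals. Our aim is to describe the shape and the number of these blocks when $R$ is large.

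\subsection{The partitioning process}
The law of $\Pi$ is the stationary distribution of the partitioning process \cite{EPB,LMS}, which follows the ancestors of one chromosome backward in time. Its blocks occupy distinct individuals, and a block $b$ leaves its individual in one of two ways.
\begin{itemize}
\item At rate $N/2-\diam b$, it moves intact to a uniform individual.
\item At rate $dy$, for $y$ in its convex hull, it is cut at $y$. The two pieces move to a uniform pair of distinct individuals.
\end{itemize}
Whatever lands on another block merges with it. We also allow $N=\infty$. Blocks are then cut at the same rates, and each pair of blocks merges at rate $1$. This is the process studied in \cite{LMS}, and $\Pi$ then has its stationary law \cite[Theorem 1.2]{LMS}.

We use the following standard facts. The restriction of the process to a subset follows the same rules, and these rules are invariant under translations and reflections. In particular, two loci at distance $d$ are in the same block of $\Pi$ with probability $1/(1+d)$. The number of blocks has moments of all orders; for $N=\infty$, it is dominated by a logistic branching process \cite[Section 2.2]{LMS}.

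Throughout, $L=\log R$. A limit holds \emph{uniformly in $N$} if it holds along every sequence $(R,N)$ with $R\to\infty$ and $2R\le N\le\infty$. The letter $K$ denotes constants that may change from line to line and never depend on $R$ or $N$.

\subsection{Estimates for the stationary distribution}
Let $z\subset[0,R]$ be a set of $n$ loci, $\alpha$ the smallest distance between them, and $\mu$ the law of the restriction of $\Pi$ to $z$. An \emph{arc} of a partition $\pi$ of $z$ joins two consecutive points of one block. Set
\[
q(\pi)=\prod_{\text{arcs }e}\frac1{1+|e|},\qquad C(\pi)=\sum_{b\in\pi}\diam b,\qquad F(\pi)=\prod_{b\in\pi}F(b).
\]
Here $F(b)=1$ for a singleton, and otherwise
\begin{equation}\label{defF}
F(b)\diam b=\sum_{\{a,a'\}}F(a)F(a'),
\end{equation}
where the sum is over the partitions of $b$ into two sets.

\begin{theorem}\label{T1}
There is a constant $K_n$, depending only on $n$, such that for all $N\ge 2R$, $z$ and $\pi$:
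\begin{enumerate}
\item[(i)] $\mu(\pi)\le K_n\,q(\pi)$;
\item[(ii)] if $\alpha\ge1$, then $|\mu(\pi)-F(\pi)|\le K_n\big(1/\alpha+C(\pi)/N\big)F(\pi)$.
\end{enumerate}
\end{theorem}

The function $F$ is the sum over coalescence scenarios of \cite[Theorem 1.3]{LMS}, since both satisfy the same recursion. Thus (ii) extends that theorem to finite populations, with an explicit rate. Part (i) needs no separation between the loci.

\subsection{Fine structure of the leftmost block}
Let $b\subset[0,R]$ be a finite union of intervals, with Lebesgue measure $|b|$. Its \emph{gaps} are the intervals $(y,y')$ separating its consecutive components. We encode $b$ by $\Phi(b)=(\ell(b),\xi(b))$, where
\[
\ell(b)=\frac{|b|}L,\qquad
\xi(b)=\sum_{\text{gaps with }y'-y>1}\delta_{\left(|b\cap[0,y]|/L,\ \log(y'-y)/L\right)}.
\]
We call the two coordinates of an atom its time and its height. Point measures on $[0,\infty)\times(0,1]$ carry the vague topology.

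Take a Poisson point process on $(0,\infty)^2$ with intensity $dt\,x^{-2}dx$, and let $T_a$ be the time of its first atom of height greater than $a$. Let $\xi^\infty$ be its restriction to times $t<T_1$, and put $\Phi^\infty=(T_1,\xi^\infty)$. This is the Brownian coalescent point process of height $1$ \cite{Pop}.

\begin{theorem}\label{T2}
Let $b_0$ be the block of $\Pi$ containing $0$. Then $\Phi(b_0)\Longrightarrow\Phi^\infty$, uniformly in $N$.
\end{theorem}

\begin{cor}\label{C2}
Define measures on $[0,1]$ by $\vartheta^R[0,a]=|b_0\cap[1,R^a]|/L$ and $\vartheta^\infty=\sum_i y_i\delta_{x_i}$, where $(x_i,y_i)$ is a Poisson point process with intensity $x^{-2}e^{-y/x}dx\,dy$. Then $\vartheta^R\Longrightarrow\vartheta^\infty$, uniformly in $N$.
\end{cor}

For $N=\infty$, the corollary is the main result of \cite{LMS} (Theorem 1.5 there). Its extension to $R/N\to0$ is conjectured in Section 1.5 of that paper, and we see that even this restriction is unnecessary. The measure $\vartheta^\infty$ only retains the successive records of $\xi^\infty$. Theorem \ref{T2} also gives the fine structure conjectured in Section 1.4 of \cite{LMS}: inside a cluster of mass $y$ located at scale $R^x$, the gaps form a Poisson process with intensity $dt\,u^{-2}du$ on $(0,y)\times(0,x)$.

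Foutel-Rodier and Schertzer \cite{FS} obtained the Brownian coalescent point process in a different model, the branching approximation of \cite{BBE}, in which pieces of ancestral material never merge. They observed that it reproduces $\vartheta^\infty$. Theorem \ref{T2} shows that the whole process is present in the fixed chromosome.

\subsection{The number of colors}
Let $M_R$ be the number of blocks of $\Pi$. From simulations, Wiuf and Hein \cite{WH} proposed that $\E M_R\approx cR/\log(1+R)$, with $c$ close to $1.3$. For $N=\infty$, a law of large numbers for the blocks longer than $\varepsilon\log R$ is, to our knowledge, due to the authors of \cite{LMS}; see the thesis \cite{MP}. Such a result bounds $M_R$ from below but leaves room for many short blocks. We show that short blocks do not contribute.

\begin{theorem}\label{T3}
Uniformly in $N$, we have $\frac{\log R}{R}M_R\to1$ in $\LL^1$, and for every bounded continuous $\varphi$,
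\[
\frac1{M_R}\sum_{b\in\Pi}\varphi(\Phi(b))\longrightarrow\E\varphi(\Phi^\infty)\quad\text{in probability.}
\]
\end{theorem}

In an infinite population we can be more precise. Let $W$ be the inverse of $w\mapsto we^w$.

\begin{theorem}\label{T4}
Let $N=\infty$.
\begin{enumerate}
\item[(i)] There is a real constant $\kappa$ such that, for every $\varepsilon>0$,
\[
\E M_R=\frac R{W(e^\kappa R)}+O(R^\varepsilon)=\frac{R}{\log R-\log\log R+\kappa+o(1)}.
\]
\item[(ii)] $\Var M_R\sim\dfrac R{3\log R}$, and $\dfrac{M_R-\E M_R}{\sqrt{R/(3\log R)}}\Longrightarrow\mathcal N(0,1)$.
\end{enumerate}
\end{theorem}

The same ratio $1/3$ between variance and mean is known for the number of blocks of Kingman's coalescent at small times \cite{Gri}. We do not have a closed form for $\kappa$, and we have not proved Theorem \ref{T4} for finite $N$.

\subsection{Biological relevance}
Theorems \ref{T2} and \ref{T3} apply even when a crossover occurs at every birth. They show in particular that a given founder contributes to the fixed chromosome with probability equivalent to $R/(N\log R)$. Theorem \ref{T4} suggests why simulations point to a constant larger than $1$. For the value $R=20000$ discussed in \cite{LMS} for humans, $\log R/(\log R-\log\log R)$ is about $1.30$.

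\subsection{Outline}
Section \ref{S2} proves Theorem \ref{T1}. Section \ref{S3} derives an integral inequality for the mean number of blocks, which controls the pieces of the mosaic that are too short to be seen by moments. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}.

\section{Proof of Theorem \ref{T1}}\label{S2}
We work directly with the balance equations. We use one geometric fact: among the spanning trees of a finite subset of $\mathbb R$, the path through consecutive points minimizes $\prod_e h(|e|)$ for every positive increasing $h$. This follows from Kruskal's algorithm. If $b$ is the disjoint union of $a$ and $a'$, then the arcs of $a$ and $a'$, with any edge joining the two sets, form a spanning tree of $b$. Hence
\begin{equation}\label{tree}
q(a)q(a')\le(1+\diam b)\,q(b).
\end{equation}

\begin{lemma}\label{LF}
Let $b$ have arcs of lengths $u_1,\dots,u_k$. Put $q_0(b)=\prod_i u_i^{-1}$ and $\delta=\max_{i\ne j}\min(u_i/u_j,u_j/u_i)$, with $\delta=0$ if $k\le1$. Then $q_0(b)\le F(b)\le(1+K_k\delta)q_0(b)$.
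\end{lemma}
\begin{proof}
Dividing $b$ at its $i$th arc gives $q_0(a)q_0(a')=u_iq_0(b)$, and these terms add up to $q_0(b)\diam b$. For any other division, at least two arcs of $b$ join $a$ to $a'$. The shorter one has length $u\le\delta\diam b$, and the spanning tree argument gives $q_0(a)q_0(a')\le u\,q_0(b)$. The result follows from \eqref{defF} by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $j(\pi)$ be the number of arcs of $\pi$, and write $C=C(\pi)$. We may assume that $\pi$ has at most $N$ blocks; this is automatic if $\alpha\ge1$. The process leaves $\pi$ at a rate between $C$ and $C+n^2$. It enters $\pi$ through at most $K_n$ moves $\sigma\to\pi$, which are of two kinds.

\emph{Mergers.} Here $\sigma$ is obtained by dividing a block of $\pi$ into $a$ and $a'$. The rate is $1-(\diam a+\diam a')/N\in[1-2C/N,1]$. We have $j(\sigma)=j(\pi)-1$, and $q(\sigma)\le(1+C)q(\pi)$ by \eqref{tree}.

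\emph{Cuts.} An arc of $\sigma$ of length $u$ is cut, and $k\in\{0,1,2\}$ of the pieces land on specified blocks. The rate is at most $u(2/N)^k$, and $uq(\sigma)\le(1+R)^kq(\pi)$ by \eqref{tree}. So the rate times $q(\sigma)$ is at most $4q(\pi)$. Moreover $j(\sigma)\le j(\pi)+1$.

\smallskip
(i) Put $r=\mu/q$. By the above, there is $A\ge1$, depending only on $n$, such that
\[
C\,r(\pi)\le A(1+C)\max_{j(\sigma)<j(\pi)}r(\sigma)+A\max_{j(\sigma)\le j(\pi)+1}r(\sigma).
\]
Choose $\pi$ maximizing $r(\pi)(8A)^{-j(\pi)}$, and let $s>0$ be the maximum. If $C\ge16A^2$, the inequality gives $s\le s/4+s/2$, which is impossible. Therefore $C<16A^2$, and $s\le1/q(\pi)\le(1+16A^2)^n$.

(ii) We show by induction on $j(\pi)$ that $|\mu(\pi)-F(\pi)|\le K_n(1/\alpha+C/N)q(\pi)$. This suffices because $q\le F$. For the partition into singletons, the two-locus formula gives $1-\mu(\pi)\le n^2/\alpha$. Otherwise $C\ge\alpha\ge1$, and \eqref{defF} gives $CF(\pi)=\sum_\sigma F(\sigma)$, where the sum is over mergers $\sigma\to\pi$. Subtracting this from the balance equation and using (i), we get
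\[
C|\mu(\pi)-F(\pi)|\le\sum_\sigma|\mu(\sigma)-F(\sigma)|+K_n(1+C^2/N)q(\pi).
\]
Since $q(\sigma)\le2Cq(\pi)$ and $C(\sigma)\le2C$, the induction is complete.
\end{proof}

\section{An upper bound on the number of blocks}\label{S3}
For an interval $J$, let $M(J)$ be the number of blocks meeting $J$, and let $C(J)=\sum_b\diam(b\cap J)$. Put $m(x)=\E M([0,x])$, a continuous nondecreasing function. A point $y$ divides $J$ into $J_y^-$ and $J_y^+$. Counting the blocks that meet both parts gives
\begin{equation}\label{cover}
C(J)=\int_J\big(M(J_y^-)+M(J_y^+)-M(J)\big)dy .
\end{equation}
Thus the rate of fragmentation is a linear function of the block counts. This is the main observation behind Theorems \ref{T3} and \ref{T4}.

For $\theta>0$, define $U_\theta(x)\ge2\theta$ by $x=\theta+U_\theta\big(\log(U_\theta/2\theta)-\frac12\big)$. Then $U_\theta(x)=\theta U_1(x/\theta)$, and $U_1(x)\sim x/\log x$.

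\begin{lemma}\label{comp}
If $u\ge0$ is bounded and $(x-\theta)u(x)+\frac12u(x)^2\le2\int_0^xu$ on $[0,R]$, then $u\le U_\theta$.
\end{lemma}
\begin{proof}
Differentiation shows that $U=U_\theta$ satisfies the corresponding equality. Hence $(u-U)\big(x-\theta+\frac{u+U}2\big)\le2\int_0^x(u-U)$. Since $U\ge2\theta$, this implies $\theta(u-U)^+\le2\int_0^x(u-U)^+$, and Gr\"onwall's lemma applies.
\end{proof}

\begin{prop}\label{upper}
For all $N$ and $x\le N/2$, we have $m(x)\le U_{1/2}(x)\sim x/\log x$.
\end{prop}
\begin{proof}
Let $\G$ be the generator, $M=M([0,x])$ and $C=C([0,x])$. For finite $N$,
\[
\G M=-\Big(\frac{MN}2-C\Big)\frac{M-1}N+C\Big(1-2\,\frac{M-1}N\Big)=C\Big(1-\frac{M-1}N\Big)-\binom M2 .
\]
The last expression is also valid for $N=\infty$. Stationarity and \eqref{cover} give
\begin{equation}\label{mean}
\E\binom M2\le\E C=2\int_0^xm-x\,m(x),\qquad\text{with equality if }N=\infty.
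\end{equation}
By Jensen's inequality, Lemma \ref{comp} applies to $m$ with $\theta=1/2$.
\end{proof}

For $B\subset[0,R]$, let $H_g(B)$ be the number of cells $[kg,(k+1)g)$, $k\ge0$, that meet $B$.

\begin{lemma}\label{hit}
For $x\in(0,1)$, $\limsup\E H_{R^x}(b_0)\le1/x$, uniformly in $N$.
\end{lemma}
\begin{proof}
Let $g=R^x$, and let $J\subset[0,R]$ be an interval of length at most $g$ with left end $D\ge g$. Consider the process on $\{0\}\cup J$, and the event $E$ that the block of $0$ meets $J$.

Outside $E$, the block $\{0\}$ moves at rate $N/2$, and each other block sends out pieces at rate at most $N/2+g$. So $E$ is entered at rate at most $(1+g/N)M(J)$. Inside $E$, the block of $0$ is cut in $(0,D)$ at rate $D$, and this ends $E$ with probability at least $1-M(J)/N$. By stationarity, $D(\Pp(E)-m(g)/N)\le(1+g/N)m(g)$, so that $\Pp(E)\le m(g)(1/D+2/N)$. Summing over the cells and using Proposition \ref{upper},
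\[
\E H_g(b_0)\le1+\frac{m(g)}g\Big(2+\log\frac Rg\Big)\le1+\frac{1-x}x+o(1).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S4}
As in \cite{LMS,FS}, we use a method of moments. Moments cannot distinguish one gap from several gaps separated by very little material. The bounds of Section \ref{S3} exclude the second possibility, because their constants are sharp.

\subsection{A convergence criterion}
For $n\ge0$ and $x\in(0,1]^n$, define
\[
\Psi^R_x(B)=\frac1{L^{n+1}}\int_{B^{n+1}}\prod_{i=1}^n\1\{0<z_i-z_{i-1}\le R^{x_i}\}\,dz_0\cdots dz_n .
\]

\begin{lemma}\label{crit}
Let $B_R\subset[0,R]$ be random nonempty finite unions of intervals. Assume that
\begin{enumerate}
\item[(a)] $\E\Psi_x^R(B_R)\to\prod_ix_i$ for all $n\ge0$ and $x\in(0,1]^n$;
\item[(b)] $\limsup\E H_{R^x}(B_R)\le1/x$ for all $x\in(0,1)$.
\end{enumerate}
Then $\Phi(B_R)\Longrightarrow\Phi^\infty$.
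\end{lemma}
\begin{proof}
\textbf{Step 1.} Taking all $x_i=1$ in (a) gives $\E\,\ell(B_R)^k\to k!$ for all $k$. Set
\[
\Psi_x(\ell,\xi)=\int_{0<t_0<\dots<t_n<\ell}\ \prod_{i=1}^n\1\{\xi((t_{i-1},t_i)\times(x_i,1])=0\}\,dt .
\]
Then $\E\Psi_x(\Phi^\infty)=\int e^{-t_0}\prod_ie^{-(t_i-t_{i-1})/x_i}dt=\prod_ix_i$.

Parametrizing $B$ by its Lebesgue measure shows that $\Psi^R_x(B)\le\Psi_x(\Phi(B))$. Conversely, if two points of $B$ are separated by no gap longer than $g$, their distance is at most $2gH_g(B)$. Let $x_i'=\min(x_i+\varepsilon,1)$. By (b) and Markov's inequality, $\Psi_x(\Phi(B_R))\le\Psi^R_{x'}(B_R)$ with probability tending to $1$. Since $\Psi_x\le\ell^{n+1}$ is uniformly integrable, we obtain $\E\Psi_x(\Phi(B_R))\to\prod_ix_i$.

\textbf{Step 2.} A set $B$ has at most $H_g(B)-1$ gaps longer than $g$. So $\Phi(B_R)$ is tight, and by Fatou's lemma any subsequential limit $(\ell,\xi)$ satisfies
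\begin{equation}\label{fatou}
\E\,\xi([0,\infty)\times(x,1])\le1/x-1,\qquad 0<x<1.
\end{equation}
The variable $\ell$ is standard exponential. The map $\Psi_x$ is continuous at $(\ell,\xi)$ unless some $x_i<1$ is the height of an atom. Hence $\E\Psi_x(\ell,\xi)=\prod_ix_i$ when the $x_i<1$ avoid a countable set, and then for all $x$ by monotonicity.

\textbf{Step 3.} The function $\ell\,\Psi_x$ is a finite sum of functions $\Psi_y$. Indeed, an extra time inserted between $t_{i-1}$ and $t_i$ repeats the coordinate $x_i$, and one inserted before $t_0$ or after $t_n$ adds a coordinate $1$. So $\E[\ell^k\Psi_x]$ has the same value as for $\Phi^\infty$, for every $k$. The measure $\E[\Psi_x;\ell\in\cdot\,]$ has exponential moments, so it is also the same as for $\Phi^\infty$.

Now sample $n+1$ uniform points in $[0,\ell]$, and let $d_1,\dots,d_n$ be the largest heights of $\xi$ between consecutive points (zero if there is no atom). The conditional distribution function of $(d_i)$ is $(n+1)!\,\ell^{-n-1}\Psi_x$. Thus $(\ell,d_1,\dots,d_n)$ has the same law as for $\Phi^\infty$. As $n\to\infty$, the measure $\sum_{d_i>0}\delta_{(i\ell/n,d_i)}$ converges a.s.\ to the measure $\xi'\le\xi$ that keeps one highest atom at each time in $(0,\ell)$. Therefore $(\ell,\xi')$ is distributed as $\Phi^\infty$. In particular $\xi'$ achieves equality in \eqref{fatou}, which forces $\xi=\xi'$.
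\end{proof}

\subsection{Moments}
\begin{lemma}\label{mom}
Uniformly in $N$, we have $\E\Psi^R_x(b_0)\to\prod_ix_i$, and $\frac LR\sum_{b\in\Pi}\Psi_x^R(b)\to\prod_ix_i$ in $\LL^2$.
\end{lemma}
\begin{proof}
Let $\pi$ be the partition with the single block $\{0,z_0,\dots,z_n\}$. Substitute $1+z_0=R^{s_0}$ and $1+z_i-z_{i-1}=R^{s_i}$, so that $q(\pi)dz=L^{n+1}ds$. Then
\[
\E\Psi^R_x(b_0)=\int_{[0,2]^{n+1}}\frac{\mu(\pi)}{q(\pi)}\,\1\{z_n\le R,\ z_i-z_{i-1}\le R^{x_i}\text{ for }1\le i\le n\}\,ds .
\]
The integrand is bounded by Theorem \ref{T1}(i). For almost every $s$, the $s_i$ are positive and distinct, and the indicator tends to $\1\{s_0<1,\ s_i<x_i\text{ for }i\ge1\}$. On the latter set we have $\alpha\to\infty$, $C(\pi)/N\to0$ and, in Lemma \ref{LF}, $\delta\to0$. So $\mu(\pi)/q(\pi)\to1$ there by Theorem \ref{T1}(ii). Dominated convergence gives the first claim.

The same argument, with the block $\{z_0,\dots,z_n\}$ and the substitution $z_0=Ry$, shows that $\frac LR\E\sum_b\Psi_x^R(b)\to\prod_ix_i$. In the second moment, the diagonal terms contribute at most $(L/R)^2\,\E\sum_b\ell(b)^{2n+2}=O(L/R)$. The other terms give the integral of $\mu(\pi)/q(\pi)$ for the partition with two blocks $\{z_0,\dots,z_n\}$ and $\{z_0',\dots,z_n'\}$. When $y\ne y'$ we again have $\alpha\to\infty$, so this integral tends to $\prod_ix_i^2$.
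\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C2}]
The theorem follows from Lemmas \ref{hit}, \ref{crit} and \ref{mom}.

For $a\in(0,1]$, let $T_a^R$ be the time of the first atom of $\xi(b_0)$ higher than $a$, or $\ell(b_0)$ if there is none. The $T_a^R$ converge jointly in law, and with their means, to the $T_a$. Moreover $\vartheta^R[0,a]\le T_a^R$, and $\E\vartheta^R[0,a]\to a=\E T_a$ by the two-locus formula. So $T^R_a-\vartheta^R[0,a]\to0$ in $\LL^1$. Finally, $(T_a)$ and $(\vartheta^\infty[0,a])$ have the same law, since both have independent increments and exponential marginals of mean $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{mom}, the $k$th moment of the probability measure $\frac LR\sum_b\ell(b)\delta_{\ell(b)}$ tends to $(k+1)!$ in probability. So this measure converges weakly, in probability, to $ye^{-y}dy$. Its integral of $\min(1/y,A)$ is at most $LM_R/R$. Letting $A\to\infty$ gives $\E(1-LM_R/R)^+\to0$. With Proposition \ref{upper}, this proves that $LM_R/R\to1$ in $\LL^1$. Applying this to the cells $J$ of length $R^x$, we get
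\begin{equation}\label{cells}
\frac LR\sum_bH_{R^x}(b)=\frac LR\sum_JM(J)\to\frac1x\quad\text{in }\LL^1 .
\end{equation}

Let $E_R$ be events whose probabilities are bounded away from $0$ along a subsequence. Define a random set $B_R$ by $\E h(B_R)=\E[\1_{E_R}\sum_bh(b)]/\E[\1_{E_R}M_R]$. By Lemma \ref{mom} and \eqref{cells}, it satisfies the assumptions of Lemma \ref{crit}. Hence $\E\varphi(\Phi(B_R))\to\E\varphi(\Phi^\infty)$. This is impossible if $E_R$ is the event $M_R^{-1}\sum_b\varphi(\Phi(b))>\E\varphi(\Phi^\infty)+\varepsilon$, so the probability of that event tends to $0$. The same holds for $-\varphi$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S5}
From now on $N=\infty$. Let $(\Pi_t)$ be the stationary process and $P_t$ its semigroup. Let $\Gamma(f,g)=\G(fg)-f\G g-g\G f$; this is the sum, over all transitions, of the rate times $\Delta f\,\Delta g$. Put
\[
X(J)=M(J)-m(|J|),\qquad v(x)=\Var M_x,\qquad Y(J)=X(J)^2-v(|J|).
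\]
The function $\chi(x)=(e+x)/\log(e+x)$ is increasing, and $\chi(\lambda x)\le\lambda\chi(x)$ for $\lambda\ge1$. We write $\negl(x)$ for a quantity that is $O(x^{-A})$ for every $A$.

By \eqref{cover} and \eqref{mean},
\begin{equation}\label{lin}
\G X(J)=\int_J\big(X(J_y^-)+X(J_y^+)-X(J)\big)dy-\big(m(|J|)-\tfrac12\big)X(J)-\tfrac12Y(J).
\end{equation}
The plan is to solve the linear part of this equation and to show that $Y$ can be ignored. For this we need a decorrelation estimate and a fourth moment bound.

\subsection{Decorrelation}
\begin{lemma}\label{tail}
For every $p$, $\|M_x\|_p\le K_p\chi(x)$. If $|J|\le x$, the probability that $M(J)$ exceeds $\bar m:=10x/\log x$ at some time in $[0,1]$ is $\negl(x)$.
\end{lemma}
\begin{proof}
The count $M=M_x$ jumps by $+1$ at rate $C$ and by $-1$ at rate $\binom M2$. By stationarity, $\E[C;M=k-1]=\binom k2\Pp(M=k)$, and hence $\E[C(M+1)^{p-1}]=\frac12\E[M^p(M-1)]$. Let $u(x)=\|M_x+1\|_p\ge2$. By \eqref{cover} and H\"older's inequality, the left side is at most $2u^{p-1}\int_0^xu-xu^p$. The right side is at least $\frac12(u-2)^{p+1}\ge\frac12u^{p+1}-(p+1)u^p$. Lemma \ref{comp} gives $u\le U_{p+1}$, which proves the first claim.

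For $p=\lceil\sqrt x\rceil$ and large $x$, we get $u(x)\le3x/\log x$, so $\Pp(M>9x/\log x)\le3^{-\sqrt x}$. To exceed $\bar m$, the count must either start above $9x/\log x$ or jump upward from above this level. The mean number of such jumps is at most $x\E[M;M>9x/\log x]=\negl(x)$.
\end{proof}

\begin{lemma}\label{mix}
Let $\epsilon(x)=(\log\log x)^{-1/3}$, with $x$ large. Let $J,J'$ be intervals of length at most $x$, at distance $D>0$. If $f$ and $g$ are bounded functions of the restrictions of $\Pi$ to $J$ and $J'$ respectively, then
\[
|\Cov(f,g)|\le\big(\epsilon(x)x/D\big)^2\|f\|_2\|g\|_2+\negl(x)\|f\|_\infty\|g\|_\infty .
\]
\end{lemma}
By truncation and Lemma \ref{tail}, this also applies to $X$ and $Y$, with $\negl(x)$ as the last term.
\begin{proof}
We may assume that $\|f\|_\infty=\|g\|_\infty=1$, that $\theta:=\epsilon(x)x/D\le1$, and that $J$ lies to the left of $J'$. We start from the identity
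\begin{equation}\label{covid}
\Cov(f,g)=\Cov(P_xf,P_xg)+\int_0^x\E\,\Gamma(P_tf,P_tg)\,dt .
\end{equation}

\textbf{Step 1. Relaxation.} View two independent stationary partitions of $J$ as one partition of $J\times\{1,2\}$. Let it evolve by the usual rules, a cut at $y$ acting on both copies in a block. Each copy is a partitioning process. The points $(y,1)$ and $(y,2)$ merge at rate $1$ and then stay together. Let $O$ be the set of $y$ for which they have not merged at time $x$. If $O$ is empty, the two copies agree.

We have $\Pp(y\in O)=e^{-x}$. If $y\in O$ and $y+h\notin O$, then for some $i$ the points $(y,i)$ and $(y+h,i)$ were separated, either initially or by a cut. So this event has probability at most $2h(1+x)e^{-x}$. Counting right endpoints, the mean number of components of $O$ is at most $(1+2x(1+x))e^{-x}$. Hence $\Var P_xf\le2\Pp(O\ne\emptyset)=\negl(x)$, which bounds the first term of \eqref{covid}.

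\textbf{Step 2. Reduction.} Call a block \emph{linked} if it meets both $J$ and $J'$. Only a merger of two linked blocks changes both restrictions. Let $\Gamma^*$ be the part of $\Gamma$ due to these mergers. We claim that for every function $h$ of the restriction to $J$ with $|h|\le1$,
\begin{equation}\label{claim}
\E\,\Gamma^*(h,h)\le\theta^2\,\E\,\Gamma(h,h)+\negl(x).
\end{equation}
The same then holds for $J'$, by reflection. Since $\int_0^\infty\E\Gamma(P_tf,P_tf)dt\le\Var f$, the lemma follows from \eqref{covid}, \eqref{claim} and the Cauchy--Schwarz inequality.

\textbf{Step 3. Conditioning on the process in $J$.} We construct the process on $J\cup J'$ during $[0,1]$, from a stationary initial state, in two stages. First we run its restriction to $J$. Then we give each block of this restriction, during its lifetime, two independent Poisson clocks. The \emph{release} clock has rate $D$ and produces the cuts between $J$ and $J'$. The \emph{capture} clock has rate $\bar m$; as long as $M(J')\le\bar m$, the mergers with blocks contained in $J'$ are obtained by thinning it. All remaining transitions use further independent randomness.

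In the restriction to $J$, define the \emph{heir} of a block to be the merged block after a merger, and the right piece after a cut. A left piece is never linked at its creation. Let $A_b$ be the event that some line of heirs ends in $b$ at time $1$, carries no release, and starts either at a capture or at time $0$. If $M(J')\le\bar m$ throughout and $b$ is linked at time $1$, then $A_b$ occurs.

Given the trajectory in $J$, the events $A_b$ depend on disjoint sets of clocks. They are thus independent, and each has probability at most
\[
\Theta=\bar m\int_0^1e^{-Ds}n_s\,ds+e^{-D}n_1,
\]
where $n_s$ is the largest number of blocks at time $1-s$ having the same heir at time $1$.

\textbf{Step 4. Bounding $\Theta$.} Heirs merge as in Kingman's coalescent. So $j$ given blocks have a common heir after time $s$ with probability at most $\frac{s^{j-1}}{(j-1)!}\prod_{i=2}^j\binom i2\le j!\,s^{j-1}$. Starting from at most $\bar m$ blocks, the mean number of such $j$-sets is at most $\bar m(\bar ms)^{j-1}$. If $n_s\ge\lambda j$ with $\lambda\ge1$, there are at least $\lambda^{j-1}$ of them. Take $j=\lceil\log x/\sqrt{\log\log x}\,\rceil$. Then, uniformly in $s$,
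\[
\Pp\big(n_s\ge j(1+\bar ms\sqrt{\log x})\big)\le\bar m(\log x)^{-(j-1)/2}+\negl(x)=\negl(x).
\]
Recall that $D\ge\epsilon(x)x$, and that $n_s$ is at most the number of blocks at time $1-s$. It follows that, for large $x$,
\[
\Theta\le\frac{\bar mj}D\Big(1+\frac{\bar m\sqrt{\log x}}D\Big)+\Theta'\le\theta+\Theta',\qquad\Theta'\ge0,\quad\|\Theta'\|_2=\negl(x).
\]
For $b\ne b'$, the conditional probability of $A_b\cap A_{b'}$ is therefore at most $\theta^2+3\Theta'$. Multiply by the squared change of $h$ when $b$ and $b'$ merge, and sum over pairs. With Lemma \ref{tail}, this gives \eqref{claim}.
\end{proof}

\subsection{A fourth moment bound and the mean}
\begin{lemma}\label{four}
For every $\beta\in(1/2,1)$, $\|X(J)\|_4\le K_\beta(1+|J|)^\beta$.
\end{lemma}
\begin{proof}
We show that $X$ is almost additive, and then use a doubling argument of the kind introduced by Ibragimov \cite{Ibr} for mixing sequences. Take first $p=2$ and then $p=4$. Let $\Lambda=\sup_{|J|\le R}\|X(J)\|_p/(1+|J|)^\beta<\infty$. We must bound $\Lambda$ independently of $R$.

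\textbf{Step 1.} For adjacent intervals $J,J'$ of lengths $a,b$, with $y=a+b\le R$, put
\[
V(a,b)=X(J)+X(J')-X(J\cup J'),\qquad k(a,b)=\|V(a,b)\|_p.
\]
Thus $V$ is the centered number of blocks meeting both intervals. Keeping the common endpoint fixed, \eqref{cover} gives
\[
\G V(a,b)=\int_0^aV(s,b)ds+\int_0^bV(a,s)ds-yV(a,b)+B,
\]
where $B$ is $\binom{M(J\cup J')}2-\binom{M(J)}2-\binom{M(J')}2$ minus its mean. By Lemma \ref{tail}, each of the three centered terms has norm at most $\|X(M+m)\|_p\le K\chi(y)\|X\|_p+K$. So $\|B\|_p\le K\chi(y)(1+\Lambda)(1+y)^\beta$.

Let $y\ge1$. The variable $V$ jumps by $\pm1$, at a total rate at most $yM+M^2$, where $M=M(J\cup J')$. This rate has $\LL^2$ norm at most $Ky^2$. Hence $\E\,\G(V^p)=0$ implies
\[
yk^p\le k^{p-1}\Big(\int_0^ak(s,b)ds+\int_0^bk(a,s)ds+\|B\|_p\Big)+Ky^2(1+k^{p-2}).
\]
Distinguishing whether $k\le\sqrt y$ or not, we deduce
\[
k(a,b)\le\frac1y\Big(\int_0^ak(s,b)ds+\int_0^bk(a,s)ds\Big)+K\Big(1+\frac{\Lambda}{\log(e+y)}\Big)(1+y)^\beta .
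\]
Let $k^*=\sup_{a+b\le R}k(a,b)/(1+a+b)^\beta$. The first term on the right is an average over pairs of intervals whose mean total length is $y/2+ab/y\le3y/4$. By concavity, it is at most $(7/8)^{\beta}k^*(1+y)^\beta$. For bounded $y$, $k$ is bounded by a constant. Therefore $k^*\le\delta\Lambda+K_\delta$ for every $\delta>0$.

\textbf{Step 2.} Divide an interval $J$ of length $y$ into three parts, of lengths $(1-\delta)y/2$, $\delta y$ and $(1-\delta)y/2$. Let $X_1,X_2,X_3$ be their centered counts. By Step 1,
\[
\|X(J)-X_1-X_2-X_3\|_p\le2(\delta\Lambda+K_\delta)(1+y)^\beta.
\]
Let $\rho=(\epsilon(y)/\delta)^2$, which tends to $0$. Lemma \ref{mix} and the inequality $(a+b)^4\le\frac32(a^4+b^4)+22a^2b^2$ give, for large $y$,
\begin{align*}
\E(X_1+X_3)^2&\le(2+2\rho)\|X_1\|_2^2+1,\\
\E(X_1+X_3)^4&\le(3+22\rho)\|X_1\|_4^4+22\|X_1\|_2^4+1.
\end{align*}
So $\|X_1+X_3\|_p\le(\sqrt2+\delta)\|X_1\|_p+K(1+y)^\beta$, where for $p=4$ we use the result for $p=2$. For $y$ larger than a constant depending on $\delta$, we conclude that
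\[
\frac{\|X(J)\|_p}{(1+y)^\beta}\le\big((\sqrt2+\delta)2^{-\beta}+(2\delta)^\beta+2\delta\big)\Lambda+K_\delta .
\]
The coefficient of $\Lambda$ is less than $1$ for small $\delta$. Hence $\Lambda$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Define $y(x)>0$ by $\frac12y^2+xy=2\int_0^xm$. The equality in \eqref{mean} reads
\[
(y-m)\Big(x+\frac{y+m}2\Big)=\frac{v-m}2.
\]
So $y-m=O(x^\varepsilon)$ by Lemma \ref{four}, and $y\sim x/\log x$ by Theorem \ref{T3}. Differentiating the definition of $y$ gives $(x+y)y'=2m-y$, whence
\[
\Big(\frac xy-\log y\Big)'=\frac{2(y-m)}{y^2}=O(x^{2\varepsilon-2}).
\]
Thus $x/y-\log y=\kappa+O(x^{2\varepsilon-1})$ for some $\kappa$, that is, $y(\log y+\kappa)=x+O(x^{2\varepsilon})$. The solution of the equation without error term is $x/W(e^\kappa x)$, and the result follows.
\end{proof}

\subsection{Gaussian fluctuations}
We now prove Theorem \ref{T4}(ii), in five steps. Fix $\eta\in(0,1)$ and put $T=R^{-\eta}$.

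\medskip\noindent\textbf{Step 1. A martingale decomposition.}
Independently of $(\Pi_t)$, cut $[0,R]$ at the points of a Poisson process with intensity $dy\,dt$. Write $\EE$ for the expectation over these cuts, and $\F_t$ for the set of fragments at time $t$. For $J\in\F_t$ and $u\le t$, let $J_u\in\F_u$ be the fragment containing $J$. For a function $\phi$ of intervals, set
\[
Q_t\phi=\EE\sum_{J\in\F_t}w(J)\phi(J),\qquad w(J)=\exp\Big(-\int_0^ta(|J_u|)du\Big)\le1,\qquad a=m-\tfrac12 .
\]
Equation \eqref{lin} says that $\G Q_tX=\frac d{dt}Q_tX-\frac12Q_tY$. Dynkin's formula for $s\mapsto(Q_{T-s}X)(\Pi_s)$ therefore gives
\begin{equation}\label{dec}
X([0,R])(\Pi_T)=(Q_TX)(\Pi_0)+\mathcal M_T-\frac12\int_0^T(Q_tY)(\Pi_{T-t})dt .
\end{equation}
Here $\mathcal M$ is a square-integrable martingale with $\langle\mathcal M\rangle_T=\int_0^T\Gamma(Q_tX,Q_tX)(\Pi_{T-t})dt$.

For $t\le T$, let $r=\min(R,1/t)\ge R^\eta$, and cover $[0,R]$ by consecutive cells of length $r$. Consider the fragments of $\F_t$ meeting cell $i$. Let $\omega_i$ be their largest weight, and let
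\[
Z_i=1+(\text{their number})+(\text{their total length})/r .
\]
All moments of $Z_i$ are bounded uniformly in $i$, $t$ and $R$. Fragments meeting cells $i$ and $j$ are at distance at least $r(|i-j|-Z)$, where $Z=Z_i+Z_j$.

\medskip\noindent\textbf{Step 2. The weights.}
\begin{lemma}\label{weight}
Fix $s\in(0,1)$ and let $t=R^{-s}$. The weights of all the fragments meeting a cell converge in probability to $s^2$, uniformly over the cells at distance at least $R/L$ from $\{0,R\}$.
\end{lemma}
\begin{proof}
Fix a point of the cell, and let $\lambda_u$ be the length of its fragment at time $u\le t$. Then $u\lambda_u$ is at most a sum of two independent standard exponentials. Equality holds with probability tending to $1$, uniformly in $u\ge L^2/R$. Since $a(x)\sim x/\log x$, we have $\|a(\lambda_u)\|_4\le K_s\min(R,1/u)/L$, and
\[
\EE\,a(\lambda_u)=\frac{2+o(1)}{u\log(1/u)}\quad\text{uniformly for }L^2/R\le u\le t .
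\]
The times $u<L^2/R$ contribute $O(\log L/L)$, so $\EE\int_0^ta(\lambda_u)du\to2\log(1/s)$.

For $u'\ge2u$, erasing the cuts made before time $u$ changes $\lambda_{u'}$ with probability at most $2u/u'$. The modified variable is independent of $\lambda_u$ and distributed as $\lambda_{u'-u}$. By H\"older's inequality,
\[
|\Cov(a(\lambda_u),a(\lambda_{u'}))|\le\frac{K_s(u/u')^{1/4}}{uu'L^2}\qquad(u\le u').
\]
The integral over $[L^2/R,t]$ thus has variance $O(1/L)$. So the weight of the chosen fragment tends to $s^2$.

All fragments meeting the cell have the same ancestor until the time $\tau$ of the first cut in the cell. The variable $r\tau$ is standard exponential, so $\lambda_{\tau-}/r$ is tight. The logarithms of their weights differ by at most $t\,a(\lambda_{\tau-})$, which tends to $0$ in probability.
\end{proof}

\noindent\textbf{Step 3. The remainder terms.}
Let $\phi$ be $X$ or $Y$, and suppose that $\|\phi(J)\|_2\le A(1+|J|/r)^2$ for all $J\subset[0,R]$. Let $J,J'\in\F_t$ meet cells $i,j$. Apply Lemma \ref{mix} with $x=rZ$ if $|i-j|\ge2Z$, and the Cauchy--Schwarz inequality otherwise. This gives
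\[
|\Cov(\phi(J),\phi(J'))|\le KA^2Z^6(1+|i-j|)^{-2}+\negl(R).
\]
There are at most $Z^2$ such pairs. By Jensen's and H\"older's inequalities,
\begin{equation}\label{avg}
\|Q_t\phi\|_2^2\le KA^2\sum_{i,j}\frac{\EE[\omega_i\omega_jZ^8]}{(1+|i-j|)^2}+\negl(R)\le KA^2\sum_i(\EE\,\omega_i^4)^{1/2}+\negl(R).
\end{equation}

For $\phi=Y$, Lemma \ref{four} with $\beta=3/5$ allows $A=Kr^{6/5}$. Then $\|Q_tY\|_2\le K\sqrt R\,t^{-7/10}$. So the integral in \eqref{dec} has $\LL^2$ norm $O(R^{1/2-3\eta/10})$.

For $\phi=X$ and $t=T$, we can take $A^2=\Lambda_R\,\chi(R^\eta)$, where $\Lambda_R=\sup_{x\le R}v(x)/\chi(x)$. By Lemma \ref{weight}, the last sum in \eqref{avg} is $(\eta^4+o(1))R/r$. Hence, with $K_0$ independent of $\eta$,
\begin{equation}\label{init}
\|Q_TX\|_2^2\le(K_0\eta^3+o(1))\Lambda_R\,R/L+o(1).
\end{equation}

\medskip\noindent\textbf{Step 4. The martingale.}
Let $S(J,J')$ be the number of blocks meeting both $J$ and $J'$. A cut changes both $M(J)$ and $M(J')$ exactly when it changes $M(J\cap J')$. With an independent copy $(\F',w')$ of $(\F,w)$, we thus have
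\begin{equation}\label{qv}
\Gamma(Q_tX,Q_tX)=\EE\sum_{J\in\F_t,\,J'\in\F'_t}w(J)w'(J')\Big(C(J\cap J')+\binom{S(J,J')}2\Big).
\end{equation}
Let $\Gamma_t^{o}$ and $\Gamma_t^{d}$ be the contributions of overlapping and of disjoint pairs.

Suppose that $J,J'$ have lengths at most $x$ and are at distance $D>0$. Then $S=S(J,J')$ jumps by $+1$ at rate at most $M(J)M(J')$, and by $-1$ at rate at least $DS$. So
\[
Dk\,\Pp(S=k)\le\E[M(J)M(J');S=k-1].
\]
With $\zeta=\|M(J)M(J')\|_2/D$, this gives $\E S\le\zeta$ and $\E S(S-1)\le\zeta\|S\|_2$. Hence $\E S(S-1)\le2(\zeta^2+\zeta^{3/2})$. Using Lemma \ref{tail} and $S\le M(J)$, we get
\begin{equation}\label{far}
\E\binom S2\le K\chi(x)^2\min\big(1,\chi(x)/D\big)^{3/2}.
\end{equation}

Now let $Z_i$ take both fragmentations into account. By \eqref{far} and \eqref{mean}, a term of \eqref{qv} whose fragments meet cells $i,j$ has $\E$-expectation at most $KZ^4\chi(r)^2(1+|i-j|)^{-3/2}$. Summing,
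\begin{equation}\label{dom}
\E[\Gamma_t^o+\Gamma_t^d]\le K_\eta\,Rr/L^2\qquad(t\le T).
\end{equation}

Fix $s\in(\eta,1)$ and let $t=R^{-s}$. By the same bound, we make an arbitrarily small error on the scale $Rr/L^2$ by keeping only the terms for which the cells are as in Lemma \ref{weight}, $|i-j|$ and $Z$ are bounded, and $J,J'$ either overlap or are at distance at least $\delta r$. For the last condition, note that a cut of $\F_t$ in a given cell and a cut of $\F'_t$ lie within $\delta r$ of each other with probability $O(\delta)$.

Since $\chi(r)/r\to0$, \eqref{far} now gives $\E\Gamma^d_t=o(Rr/L^2)$. For the overlapping pairs, Theorem \ref{T3} and Lemma \ref{four} give, uniformly,
\[
S(J,J')=M(J)+M(J')-M(J\cup J')=\frac{|J\cap J'|+o(r)}{\log r}\quad\text{in }\LL^2.
\]
Also $C(J\cap J')$ has mean $\E\binom{M(J\cap J')}2$, and its standard deviation is $O(r^{8/5})$ by \eqref{cover}. So the bracket in \eqref{qv} equals $(|J\cap J'|^2+o(r^2))/(sL)^2$ in $\LL^1$. The product of the weights tends to $s^4$. The intervals $J\cap J'$ are the fragments of a Poisson process of rate $2/r$, so $\EE\sum|J\cap J'|^2\sim Rr$. Altogether,
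\[
\Gamma_t^o=(s^2+o(1))\,Rr/L^2\quad\text{in }\LL^1 .
\]

By \eqref{dom}, the times $t\le1/R$ contribute $O(R/L^2)$ to $\E\langle\mathcal M\rangle_T$. For the other times, $|dt|=L\,ds/r$. Dominated convergence gives
\begin{equation}\label{bracket}
\frac LR\langle\mathcal M\rangle_T\to\int_\eta^1s^2ds=\frac{1-\eta^3}3\ \text{ in }\LL^1,\qquad\frac LR\int_0^T\E\Gamma^d_t\,dt\to0 .
\end{equation}

We turn to the jumps of $\mathcal M$. A cut gives a jump of size at most $1$. A merger of $b$ and $b'$ gives a jump of size $\Delta=\EE\sum_Jw(J)\1\{J\text{ meets }b\text{ and }b'\}$. Expand $\Delta^2$ as in \eqref{qv}, and assign each overlapping pair to a member with the larger left endpoint. Each fragment receives at most one pair, so overlapping pairs contribute at most $2\Delta$. If $\Delta\ge4$, disjoint pairs therefore contribute at least $\Delta^2/2$. So the expected sum of the squares of the jumps of size at least $4$ is at most $2\int_0^T\E\Gamma_t^d\,dt=o(R/L)$.

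We use the martingale central limit theorem \cite[Chapter 5]{LS} in the following form. Consider square-integrable martingales started at $0$ whose terminal predictable brackets tend in probability to a constant $c$. If, for every $\varepsilon>0$, the expected sum of the squares of their jumps larger than $\varepsilon$ tends to $0$, then their terminal values converge in law to $\mathcal N(0,c)$. Here it yields
\begin{equation}\label{clt}
\sqrt{L/R}\;\mathcal M_T\Longrightarrow\mathcal N\big(0,(1-\eta^3)/3\big).
\end{equation}

\medskip\noindent\textbf{Step 5. Conclusion.}
First choose $\eta$ with $K_0\eta^3\le1/8$. By \eqref{dec}, Step 3 and \eqref{bracket}, we have $v(R)/\chi(R)\le1+\Lambda_R/2$ for all large $R$. Since $\Lambda_R$ is finite and nondecreasing, it is bounded. For any $\eta$, \eqref{dec} and Step 3 now give
\[
\limsup_{R\to\infty}\frac LR\big\|X([0,R])(\Pi_T)-\mathcal M_T\big\|_2^2\le K\eta^3,
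\]
with $K$ independent of $\eta$. Letting $\eta\to0$, we obtain the variance from \eqref{bracket} and the Gaussian limit from \eqref{clt}. \qed

\end{document}
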